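\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\hf}{\frac12}
\newcommand{\veps}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Esd}{E_{\rm sd}}
\newcommand{\Efd}{E_{\rm fd}}
\newcommand{\tom}{\widetilde\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{THM}{Theorem}[section]
\newtheorem{ASSP}{Assumption}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]

\begin{document}

\begin{center}
\Large\bf From semidiscrete to fully discrete error estimates for explicit Runge--Kutta discretizations of linear time-dependent partial differential equations
\end{center}
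\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study explicit Runge--Kutta discretizations of linear method-of-lines schemes, such as discontinuous Galerkin (DG) schemes. We prove that the $L^2$ error of any stable fully discrete scheme is bounded, up to a constant, by the semidiscrete error plus a modulus of smoothness of the exact solution in time. For a method of order $p$ with step $\tau$, this modulus is $O(\tau^p)$ if the solution has $p+1$ time derivatives. The result removes the projection and regularity assumptions from an error estimate of Sun and Shu. Under a strict form of the CFL condition we prove converse estimates, which determine the time stepping error of each individual solution up to constants. Under the same condition, error estimates in general seminorms pass to the fully discrete scheme without loss if $p$ is odd. For even $p$ we find the exact worst-case loss, which is $\tau^{-1/12}$ for the classical fourth order method. As an application, upwind DG schemes of degree $k$ for symmetric hyperbolic systems on unstructured meshes have spatial order $k+\hf$ in $L^2$ and $2k+1$ in a negative norm, with every stable explicit Runge--Kutta method.
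\end{abstract}

\section{Introduction}

Let $L$ be a linear differential operator on a domain $\Omega\subset\mathbb R^d$, with time-independent coefficients and homogeneous or periodic boundary conditions, and consider
\begin{equation}\label{eq-pde}
\partial_tu=Lu.
\end{equation}
A spatial discretization, for instance a discontinuous Galerkin (DG) method of degree $k$, replaces \eqref{eq-pde} with the semidiscrete scheme
\begin{equation}\label{eq-semi}
\partial_tu_h=L_hu_h.
\end{equation}
An explicit Runge--Kutta (RK) method with $s$ stages, linear order $p$ and step $\tau$ then gives
\begin{equation}\label{eq-fully}
u_h^{n+1}=R(\tau L_h)u_h^n,\qquad R(z)=\sum_{i=0}^s\alpha_iz^i,\quad\alpha_i\in\mathbb R.
\end{equation}
One expects the error of \eqref{eq-fully} to be that of \eqref{eq-semi} plus $O(\tau^p)$. This does not follow from the usual theory for ordinary differential equations, whose error constant contains $\nm{L_h^{p+1}u_h}$. That quantity may be unbounded under mesh refinement even when $u$ is smooth. In this paper we determine in what sense the expectation is correct.

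Error estimates for RKDG schemes have mostly been proved directly at the fully discrete level. Second and third order RK methods were analyzed by Zhang and Shu for conservation laws \cite{ZS04,ZS10}, and by Burman, Ern and Fern\'andez for Friedrichs systems on general meshes, where the spatial order is $k+\hf$ \cite{BEF}. For linear hyperbolic equations, Xu, Shu and Zhang treated the fourth order method \cite{XSZ}, and superconvergence with RK methods of any order was proved in \cite{XMSZ}. Local estimates for discontinuous data can be found in \cite{CG,ZS14}. Recent work covers stage-dependent polynomial degrees \cite{Sun24} and superconvergence of central DG schemes \cite{PW}. These proofs use projections, reference functions or weights designed for the scheme at hand.

The closest earlier result is the general estimate of Sun and Shu \cite[Theorem 3.2]{SS}. It applies to RK methods of any order. It requires a smooth solution, the bounds $\tau\nm{L_h}<1$ and $\nm{R(\tau L_h)}\le1+\mu_h\tau$, and an operator $\Pi$ for which $(I-\Pi)L^iu$ and $(L-L_h\Pi)L^{i-1}u$ are controlled for all $i\le p+1$. Those authors point out two limitations. Their framework does not see the dissipation from the jumps, so it misses the order $k+\hf$. Also, their argument for deducing a fully discrete estimate from a semidiscrete one \cite[Section 5]{SS} needs a bound on $L_h^{p+1}\Pi u(0)$, which they obtain for only a few schemes.

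Our tools come from stability theory and from the approximation of semigroups. Stability of \eqref{eq-fully} has been studied by energy methods \cite{SS19,XZSW}, and by Tadmor \cite{Tad} through the numerical range and the Crouzeix--Palencia theorem \cite{CP}. Bounds for time stepping errors in terms of moduli of smoothness or $K$-functionals go back to Butzer and Weis \cite{BW}. For A-stable methods, Hersh and Kato \cite{HK} and Brenner and Thom\'ee \cite{BT} wrote the numerical solution as an integral of the semigroup; see \cite{Kov,GT} for optimal rates over smoothness classes. Integral transforms in time are also used to remove numerical dispersion \cite{WKAR}. Our two-sided estimate is modeled on the weighted moduli and strong converse inequalities of approximation theory \cite{DT,DI}.

Our first result states that stability alone implies, for $t^n=n\tau$,
\begin{equation}\label{eq-intro}
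\nm{u(t^n)-u_h^n}\le C\Big(\sup_{t\le t^n}\nm{u(t)-u_h(t)}+t^n\tau^p\sup_{t\le t^n}\nm{\partial_t^{p+1}u(t)}\Big).
\end{equation}
If $u$ is merely continuous in time, the last term is replaced by a modulus of smoothness. No projection appears, and both limitations above disappear. The point is that the time stepping error is controlled by \emph{differences} of $u_h$ in time, and these, unlike derivatives, are within a multiple of the semidiscrete error of those of $u$. We then ask whether this bound is optimal for each solution, and whether it holds in every norm. Under a strict CFL condition, we show that the time stepping error is equivalent to a weighted modulus of smoothness. We also show that an analogue of \eqref{eq-intro} holds for general seminorms if and only if $p$ is odd, and we find the exact loss for even $p$. For smooth linear functionals a duality argument avoids this loss. To our knowledge, these statements are new for explicit RK methods.

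Section \ref{sec-not} fixes the setting. The estimates in $L^2$ and for linear functionals are proved in Section \ref{sec-est} and applied to DG schemes in Section \ref{sec-app}. General seminorms are treated in Section \ref{sec-gen}, and Section \ref{sec-con} contains concluding remarks.

\section{Notations and assumptions}\label{sec-not}

Let $V$ be a real Hilbert space, typically $L^2(\Omega)$ with scalar or vector values, with inner product $\ip{\cdot,\cdot}$ and norm $\nm\cdot$. The operator $L_h$ acts on a finite dimensional subspace $V_h$, and $\Pi_0$ is the orthogonal projection onto $V_h$. We put $t^n=n\tau$, $T=N\tau$ and
\[
Z=\tau L_h,\qquad R_h=R(Z),\qquad S_h=e^Z.
\]
All functions of $L_h$ commute. The two schemes start from the same arbitrary datum, so $u_h(t)=e^{tL_h}u_h^0$. Their errors are
\[
\Esd=\sup_{0\le t\le T}\nm{u(t)-u_h(t)},\qquad\Efd=\max_{0\le n\le N}\nm{u(t^n)-u_h^n}.
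\]
Unless more is stated, $u$ is any continuous function from $[0,T]$ to $V$. Equation \eqref{eq-pde} is used only in the examples.

\begin{ASSP}[Order of the RK method]\label{as-order}
For some $p\ge1$ and $r=p+1$, we have $R(z)=e^z+z^rg(z)$, where $g$ is entire and $g(0)\ne0$.
\end{ASSP}

\begin{ASSP}[Stability]\label{as-stab}
There are constants $\lambda$ and $K$ such that $\tau\nm{L_h}\le\lambda$ and $\nm{R_h^n}\le K$ for $0\le n\le N$.
\end{ASSP}

Here $\lambda$ need not be small. The stability assumption of \cite{SS} implies Assumption \ref{as-stab} with $K=e^{\mu_hT}$. Our finer results use the numerical range $W(Z)=\{\ip{Zv,v}:\nm v=1\}$, where $v$ runs over the complexification of $V_h$.

\begin{ASSP}[Strict CFL condition]\label{as-cfl}
There are $\mu\ge0$ and a compact convex set $\Sigma\subset\{\Re z\le0\}$, containing a left half-disc centered at $0$, such that
\[
W(Z)\subset\Sigma+\mu\tau\qquad\text{and}\qquad|R(z)|<1\quad\text{on }\Sigma\setminus\{0\}.
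\]
\end{ASSP}

Whenever Assumption \ref{as-cfl} is used we take $N\ge N_0$, and the positive constants $N_0$, $C$ and $c$ depend only on $R$, $\Sigma$ and $\mu T$. In particular, $\mu\tau=\mu T/N$ may be taken small.

\begin{PROP}[Crouzeix and Palencia \cite{CP}]\label{prop-cp}
If $f$ is analytic near $W(Z)$, then $\nm{f(Z)}\le(1+\sqrt2)\max_{W(Z)}|f|$.
\end{PROP}

We record the behavior of $R$ near the origin. Suppose that $|R(\ii y)|\le1$ for all small real $y$, as is the case under Assumption \ref{as-cfl}. Then $1-|R(\ii y)|^2$ vanishes at $0$ to some even order $m$. Put
\[
\psi(z)=\log\big(R(z)e^{-z}\big)=g(0)z^r+O(z^{r+1}).
\]
Since $\Re\psi(\ii y)=\log|R(\ii y)|$, we have $m=p+1$ for odd $p$ and $m\ge p+2$ for even $p$. Fix $a>0$ and $y_0\in(0,1]$ so small that $\psi$ is analytic near the square $Q=\{x+\ii y:|x|,|y|\le y_0\}$ and satisfies there
\begin{equation}\label{eq-psi}
|\psi'(z)|\le\min\big(\tfrac14,C|z|^p\big),\qquad\Re\psi(\ii y)\le-ay^m.
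\end{equation}
Under Assumption \ref{as-cfl} we also require that the left half of $Q$ lie in $\Sigma$. It follows from \eqref{eq-psi} that
\begin{equation}\label{eq-Rloc}
|R(x+\ii y)|\le e^{x/2-ay^m}\qquad\text{for }x+\ii y\in Q,\ x\le0.
\end{equation}

\begin{REM}[Admissible time steps]\label{rem-step}
Assumption \ref{as-cfl} gives $|R|\le1+C\mu\tau$ on $W(Z)$, so it implies Assumption \ref{as-stab} by Proposition \ref{prop-cp}. This is the argument of \cite{Tad}. Suppose now that $\ip{L_hv,v}\le\mu\nm v^2$ on $V_h$. If $\tau(\nm{L_h}+\mu)\le\lambda$, then $W(Z)-\mu\tau$ lies in the left half-disc of radius $\lambda$. By \eqref{eq-Rloc}, Assumption \ref{as-cfl} therefore holds under a standard CFL condition for every method with $|R(\ii y)|\le1$ near $y=0$. These include the methods with $s=p\equiv0,3\pmod4$. For an arbitrary method we have $|R|\le e^{\mu\tau}+C\nm Z^r$ on $W(Z)$, so Assumption \ref{as-stab} holds at least when $N\nm Z^r$ is bounded.
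\end{REM}

Regularity in time is measured by differences of order $r$. With $\Delta_\eta f(t)=f(t+\eta)-f(t)$, the modulus of smoothness on an interval $J$ is
\[
\omega(f,\delta;J)=\sup\big\{\nm{\Delta_\eta^rf(t)}:\ 0<\eta\le\delta,\ [t,t+r\eta]\subset J\big\}.
\]
After $n$ time steps the relevant scale is
\[
\delta_n=n^{1/r}\tau,\qquad\text{so that}\qquad\delta_n^r=t^n\tau^p,\quad\tau\le\delta_n\le t^n.
\]
Letting this scale vary with time gives a modulus of Ditzian--Totik type,
\[
\tom(f)=\sup\big\{\nm{\Delta_\eta^rf(t)}:\ \eta>0,\ \eta^r\le(t+\tau)\tau^p,\ [t,t+r\eta]\subset[0,T]\big\}.
\]
The following facts are classical \cite{DL}. The vector-valued versions follow from the scalar ones by taking inner products with unit vectors.

\begin{PROP}\label{prop-mod}
Let $f$ and $f_1$ be continuous on $J$.
\begin{enumerate}
\item $\omega(f,\delta;J)\le\omega(f_1,\delta;J)+2^r\sup_J\nm{f-f_1}$. The same holds for $\tom$, with $J=[0,T]$.
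\item $\omega(f,j\delta;J)\le j^r\omega(f,\delta;J)$ for integers $j\ge1$. If $f\in C^r$, then $\omega(f,\delta;J)\le\delta^r\sup_J\nm{f^{(r)}}$.
\item (Whitney's inequality.) If $t_i\in J$ and $\sum_ic_iP(t_i)=0$ for all polynomials $P$ of degree at most $p$, then $\nm{\sum_ic_if(t_i)}\le C_p\big(\sum_i|c_i|\big)\,\omega(f,|J|;J)$.
\end{enumerate}
\end{PROP}

\section{Error estimates}\label{sec-est}

\subsection{Main results}

\begin{THM}[Fully discrete error]\label{thm-main}
Under Assumptions \ref{as-order} and \ref{as-stab}, we have for $1\le n\le N$
\[
\nm{u(t^n)-u_h^n}\le CK\Big(\sup_{0\le t\le t^n}\nm{u(t)-u_h(t)}+\omega(u,\delta_n;[0,t^n])\Big),
\]
where $C$ depends only on $R$ and $\lambda$. In particular, \eqref{eq-intro} holds if $u\in C^{p+1}([0,T];V)$.
\end{THM}

The next theorem sharpens the temporal term and bounds each of the two terms in the reverse direction.

\begin{THM}[Two-sided estimates]\label{thm-two}
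Under Assumptions \ref{as-order} and \ref{as-cfl}, we have
\begin{align}
\Efd&\le C\big(\Esd+\tom(u)\big),\label{eq-a}\\
\Esd&\le C\big(\Efd+\omega(u,\delta_N;[0,T])\big).\label{eq-b}
\end{align}
If moreover $R(z)\ne e^z$ on $\Sigma\setminus\{0\}$, then
\begin{equation}\label{eq-c}
\tom(u)\le C(\Esd+\Efd),
\end{equation}
and for every initial datum $u_h^0$ the time stepping error satisfies
\begin{equation}\label{eq-equiv}
c\,\tom(u_h)\le\max_{0\le n\le N}\nm{u_h(t^n)-u_h^n}\le C\,\tom(u_h).
\end{equation}
\end{THM}

\begin{REM}
If \eqref{eq-pde} conserves the norm, then $\nm{\Delta_\eta^ru(t)}$ does not depend on $t$, and the two moduli of $u$ are equivalent. In that case each of $\Efd$, $\Esd$ and $\tom(u)$ is bounded by a constant times the sum of the other two. Thus $\Efd$ is equivalent to $\Esd+\tom(u)$ unless these two terms are of the same size. When they are, they may cancel: for the scalars $L=-1$ and $L_h$ with $R(\tau L_h)=e^{-\tau}$, exact initial data give $\Efd=0$.
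\end{REM}

\begin{REM}[The condition $R(z)\ne e^z$]
This condition is necessary for \eqref{eq-equiv}, since an eigenmode of $Z$ with $R(z)=e^z$ has no time stepping error. It holds for every method if $\Sigma$ is small, and for every $\Sigma$ if $s=p$. Indeed, in the latter case $-p!\,g(x+\ii y)=\int_0^1f(\sigma)e^{\ii y\sigma}d\sigma$, where $f(\sigma)=(1-\sigma)^pe^{x\sigma}$ is strictly decreasing for $x\le0$. This integral is positive for $y=0$. For $y\ne0$ its imaginary part is $-y^{-1}\int_0^1f'(\sigma)(1-\cos y\sigma)\,d\sigma\ne0$.
\end{REM}

Smooth linear functionals often converge faster than the $L^2$ norm. Stability is again enough to preserve this.

\begin{THM}[Linear functionals]\label{thm-fun}
Let Assumptions \ref{as-order} and \ref{as-stab} hold, and let $\nm{e^{tL_h}}\le K$ on $[0,T]$. For $\chi\in V$, let $z_h(t)=e^{tL_h^*}\Pi_0\chi$ be the semidiscrete dual solution. Then for $1\le n\le N$,
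\[
|\ip{u_h(t^n)-u_h^n,\chi}|\le C\big(\omega_n(\ip{u_h,\chi})+\omega_n(u_h)\,\omega_n(z_h)\big),
\]
where $\omega_n(f)=\omega(f,\delta_n;[0,2t^n])$ and $C$ depends only on $R$, $\lambda$ and $K$.
\end{THM}

\subsection{Proof of Theorem \ref{thm-main}}

Our reference solution is a Steklov mean of $u_h$ in time, which again solves \eqref{eq-semi}. Define
\[
\varphi(z)=\frac{e^z-1}z=\int_0^1e^{\sigma z}d\sigma,\qquad M_\eta=\sum_{j=1}^r(-1)^{j+1}\binom rj\varphi(j\eta L_h)^r.
\]

\begin{LEM}\label{lem-stek}
Let $\eta=\pm\delta_n/(2r^2)$, and let the interval $J$ contain $t$ and $t+r^2\eta$. Then
\[
\nm{(I-M_\eta)u_h(t)}+n\nm{Z^rM_\eta u_h(t)}\le C_p\,\omega(u_h,\delta_n;J).
\]
\end{LEM}

\begin{proof}
By the binomial theorem and the two expressions for $\varphi$,
\begin{align}
I-M_\eta&=\int_{[0,1]^r}\big(I-e^{(\sigma_1+\dots+\sigma_r)\eta L_h}\big)^r\,d\sigma_1\cdots d\sigma_r,\notag\\
nZ^rM_\eta&=\Big(\frac{\delta_n}\eta\Big)^r\sum_{j=1}^r(-1)^{j+1}\binom rj j^{-r}\big(e^{j\eta L_h}-I\big)^r.\label{eq-ZM}
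\end{align}
Applied to $u_h(t)$, each $r$th power on the right gives, up to sign, an $r$th difference of $u_h$. Its step is at most $r|\eta|\le\delta_n$, and its nodes lie between $t$ and $t+r^2\eta$.
\end{proof}

\begin{LEM}[Time stepping error]\label{lem-time}
Under Assumptions \ref{as-order} and \ref{as-stab},
\[
\nm{u_h(t^n)-u_h^n}\le CK\,\omega(u_h,\delta_n;[0,t^n]),\qquad1\le n\le N,
\]
with $C=C(R,\lambda)$. This remains true if $R$ is an entire function rather than a polynomial.
\end{LEM}

\begin{proof}
Write $\omega$ for the modulus on the right, and let $\eta=\delta_n/(2r^2)$. We average forward on the first half of $[0,t^n]$ and backward on the second half:
\[
w^j=M_\eta u_h(t^j)\quad(0\le j\le n/2),\qquad w^j=M_{-\eta}u_h(t^j)\quad(n/2<j\le n).
\]
Since $r^2\eta\le t^n/2$, Lemma \ref{lem-stek} applies with $J=[0,t^n]$ and gives
\begin{equation}\label{eq-w}
\nm{u_h(t^j)-w^j}+n\nm{Z^rw^j}\le C\omega,\qquad0\le j\le n.
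\end{equation}
The defect of this sequence is
\[
d^j=w^{j+1}-R_hw^j=(w^{j+1}-S_hw^j)-g(Z)Z^rw^j.
\]
Since $\nm Z\le\lambda$, the operators $g(Z)$ and $S_h$ are bounded in terms of $R$ and $\lambda$. So the last term has norm at most $C\omega/n$. The term in parentheses vanishes unless $j=\lfloor n/2\rfloor$. For that $j$ it equals $(w^{j+1}-u_h(t^{j+1}))-S_h(w^j-u_h(t^j))$, whose norm is at most $C\omega$. Hence $\sum_{j<n}\nm{d^j}\le C\omega$. The lemma now follows from \eqref{eq-w} and
\[
w^n-u_h^n=R_h^n(w^0-u_h^0)+\sum_{j=0}^{n-1}R_h^{n-1-j}d^j.\qedhere
\]
\end{proof}

By Proposition \ref{prop-mod},
\[
\omega(u_h,\delta_n;[0,t^n])\le\omega(u,\delta_n;[0,t^n])+2^r\sup_{t\le t^n}\nm{u(t)-u_h(t)}.
\]
Together with Lemma \ref{lem-time}, the triangle inequality and $K\ge1$, this proves Theorem \ref{thm-main}. Estimate \eqref{eq-intro} follows from Proposition \ref{prop-mod}(2) and $\delta_n^r=t^n\tau^p$.

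\subsection{Proof of Theorem \ref{thm-two}}

By Proposition \ref{prop-mod}(1), the upper bound in \eqref{eq-equiv} implies \eqref{eq-a}, and the lower bound implies \eqref{eq-c}. We prove these two bounds and then \eqref{eq-b}. Only Step 2 uses the condition $R(z)\ne e^z$.

\medskip\noindent\emph{Step 1: the upper bound.}
By \eqref{eq-Rloc} near the origin and by compactness elsewhere, there is $\theta\in(0,\hf]$ such that $|R(z)|\le e^{\theta\Re z}$ on $\Sigma$. Put $\tilde\tau=(1-\theta)\tau$, and define an entire function $\widetilde R$ by
\[
\widetilde R((1-\theta)z)=R(z)e^{-\theta z}.
\]
Then $\widetilde R$ satisfies Assumption \ref{as-order} with the same $p$. Since $|R(z)e^{-\theta z}|\le1+C\mu\tau$ on $W(Z)$, Proposition \ref{prop-cp} gives $\nm{\widetilde R(\tilde\tau L_h)^j}\le C$ for $j\le N$. Moreover,
\[
u_h^n=\widetilde R(\tilde\tau L_h)^nu_h(\theta t^n),\qquad u_h(t^n)=e^{n\tilde\tau L_h}u_h(\theta t^n).
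\]
Apply Lemma \ref{lem-time} to $\widetilde R$, with step $\tilde\tau$ and initial datum $u_h(\theta t^n)$. With Proposition \ref{prop-mod}(2), this yields
\[
\nm{u_h(t^n)-u_h^n}\le C\omega(u_h,\delta_n;[\theta t^n,t^n])\le C\omega(u_h,\theta\delta_n;[\theta t^n,t^n])\le C\tom(u_h).
\]
The last inequality holds because $(\theta\delta_n)^r\le t\tau^p$ for $t\ge\theta t^n$.

\medskip\noindent\emph{Step 2: the lower bound.}
The function $g$ has no zeros in a neighborhood of $\Sigma$, so $\nm{g(Z)^{-1}}\le C$ by Proposition \ref{prop-cp}. The errors $\xi^j=u_h^j-u_h(t^j)$ satisfy $\xi^0=0$ and
\[
\xi^{j+1}=S_h\xi^j+g(Z)Z^r\big(u_h(t^j)+\xi^j\big).
\]
Solving this recurrence and using $S_h^{n-1-j}u_h(t^j)=u_h(t^{n-1})$, we obtain
\begin{equation}\label{eq-id}
nZ^ru_h(t^{n-1})=g(Z)^{-1}\xi^n-Z^r\sum_{j=0}^{n-1}S_h^{n-1-j}\xi^j.
\end{equation}
Let $t$ and $\eta$ be as in the definition of $\tom$, and choose $n\le N$ with $t^{n-1}\le t<t^n$. Then $\eta^r\le2\delta_n^r$. Applying $(\eta/\delta_n)^r\varphi(\eta L_h)^re^{(t-t^{n-1})L_h}$ to \eqref{eq-id} gives
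\[
\Delta_\eta^ru_h(t)=\frac{\eta^r}{\delta_n^r}\,\varphi(\eta L_h)^re^{(t-t^{n-1})L_h}g(Z)^{-1}\xi^n-\frac1n\sum_{j=0}^{n-1}\big(e^{\eta L_h}-I\big)^re^{(t-t^j)L_h}\xi^j.
\]
Since $\nm{e^{t'L_h}}\le e^{\mu t'}$ for $t'\ge0$ and $t+r\eta\le T$, the right side has norm at most $C\max_{j\le N}\nm{\xi^j}$.

\medskip\noindent\emph{Step 3: proof of \eqref{eq-b}.}
Let $\mathcal E$ denote the sum in parentheses in \eqref{eq-b}. Put $\ell=\lceil N^{1/r}\rceil$, so that $\ell\tau\le2\delta_N$, and $r^2\ell\le N$ for $N\ge N_0$. With $q(w)=\ell^{-1}\sum_{i=0}^{\ell-1}w^i$, define
\[
P_1=(1-q^r)^r,\qquad P_2=\ell^r(w-1)^r(1-P_1)=(w^\ell-1)^r\sum_{j=1}^r(-1)^{j+1}\binom rjq^{r(j-1)}.
\]
Both polynomials have degree at most $r^2\ell$ and are divisible by $(w-1)^r$. For each, the absolute values of the coefficients sum to at most $4^r$. Thus $P_1(R_h)u_h^0$ and $P_2(R_h)u_h^0$ are combinations of $u_h^0,\dots,u_h^{r^2\ell}$ whose weights annihilate polynomials of degree $p$. Replacing $u_h^i$ by $u(t^i)$ and using Proposition \ref{prop-mod}(2)--(3), we get
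\begin{equation}\label{eq-P}
\nm{P_1(R_h)u_h^0}+\nm{P_2(R_h)u_h^0}\le C\mathcal E.
\end{equation}

Given $t\in[0,T]$, choose $n\ge0$ with $t^n\le t\le t^{n+p}\le T$. Let $c_0,\dots,c_p$ be the Lagrange interpolation weights at $t$ for the nodes $t^n,\dots,t^{n+p}$. They are bounded in terms of $p$, and the same argument gives $\nm{u(t)-\sum_jc_ju_h^{n+j}}\le C\mathcal E$. It remains to estimate
\[
u_h(t)-\sum_jc_ju_h^{n+j}=F(Z)u_h^0,\qquad F(z)=e^{tz/\tau}-\sum_jc_jR(z)^{n+j}.
\]
On $W(Z)$ we have $|F|\le C$. We also have $|F|\le CN|z|^r$ there, because $|R(z)^i-e^{iz}|\le Ci|z|^r$ for $i\le N$ and $|e^{tz/\tau}-\sum_jc_je^{(n+j)z}|\le C|z|^r$. For the same reasons, $F$ vanishes to order $r$ at $0$. The polynomial $(R(z)-1)/z$ has no zeros near $\Sigma$. Hence $F_1=F/(R-1)^r$ is analytic near $W(Z)$, and $|F_1|\le CN\le C\ell^r$ on $W(Z)$. Now
\[
F(Z)=F(Z)P_1(R_h)+\ell^{-r}F_1(Z)P_2(R_h),
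\]
so Proposition \ref{prop-cp} and \eqref{eq-P} give $\nm{F(Z)u_h^0}\le C\mathcal E$. This proves Theorem \ref{thm-two}.

\subsection{Proof of Theorem \ref{thm-fun}}

For $j\le N$ we have
\[
R_h^j-S_h^j=Z^rD_j,\qquad D_j=g(Z)\sum_{i=0}^{j-1}R_h^iS_h^{j-1-i},\qquad\nm{D_j}\le Cj.
\]
In $D_n$, substitute $R_h^i=S_h^i+Z^rD_i$ and the Taylor expansion $g(z)=\sum_{i<r}g_iz^i+z^r\tilde g(z)$. This gives
\[
D_n=n\sum_{i<r}g_iZ^iS_h^{n-1}+Z^rD',\qquad\nm{D'}\le Cn^2.
\]
Let $M=M_\eta$ with $\eta=\delta_n/(2r^2)$. Since $I=(I-M)^2+2(I-M)M+M^2$,
\begin{align*}
R_h^n-S_h^n={}&(I-M)(R_h^n-S_h^n)(I-M)+2(I-M)D_n(Z^rM)+(Z^rM)D'(Z^rM)\\
&+\sum_{i<r}g_i(Z^iM)(nZ^rM)S_h^{n-1}.
\end{align*}
Apply this identity to $u_h^0$ and take the inner product with $\Pi_0\chi$. In each of the first three terms, move the left factor onto $\Pi_0\chi$. Lemma \ref{lem-stek}, applied at $t=0$ to $u_h$ and to $z_h$, bounds these terms by $C\omega_n(u_h)\omega_n(z_h)$.

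For the last sum, note that $\tau/\eta\le2r^2$ and
\[
Z^i\varphi(j\eta L_h)^r=\Big(\frac\tau{j\eta}\Big)^i\big(e^{j\eta L_h}-I\big)^i\varphi(j\eta L_h)^{r-i}.
\]
So $Z^iM$ is the integral of $e^{tL_h}$ against a signed measure on $[0,\delta_n/2]$ of total variation at most $C_p$. By \eqref{eq-ZM}, the last sum therefore contributes integrals, against bounded measures, of $\Delta_{j\eta}^r\ip{u_h,\chi}(t^{n-1}+t)$ with $j\le r$ and $0\le t\le\delta_n/2$. All nodes of these differences lie in $[0,2t^n]$. The contribution is thus at most $C\omega_n(\ip{u_h,\chi})$, and Theorem \ref{thm-fun} follows.

\section{Applications}\label{sec-app}

In this section Assumptions \ref{as-order} and \ref{as-stab} hold, $h,\tau\le1$, and constants may depend on $K$ and $T$.

\subsection{Schemes with a projection}

We first recover the setting of \cite{SS}. Let $u\in C^{p+1}([0,T];V)$ solve \eqref{eq-pde}, and let $\ip{L_hv,v}\le\mu\nm v^2$ on $V_h$ with $\mu\ge0$. Let $\Pi$ be a linear operator into $V_h$ such that $\partial_t\Pi u=\Pi\partial_tu$ and
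\[
\nm{(I-\Pi)u}\le E_0,\qquad\nm{(I-\Pi)\partial_tu}+\nm{\Pi_0Lu-L_h\Pi u}\le E_1\qquad\text{on }[0,T].
\]
Then $\xi=\Pi u-u_h$ satisfies $\nm{\partial_t\xi-L_h\xi}\le E_1$. As in \cite[Theorem 3.1]{SS}, it follows that $\Esd\le E_0+e^{\mu T}(\nm{\xi(0)}+TE_1)$. Theorem \ref{thm-main} gives
\[
\Efd\le C\Big(\nm{\Pi u(0)-u_h^0}+E_0+E_1+\tau^p\sup_t\nm{\partial_t^{p+1}u}\Big).
\]
This is the estimate of \cite[Theorem 3.2]{SS} without its terms $\tau^{i-1}E_i$, $2\le i\le p+1$, which measure the action of $\Pi$ on higher derivatives of $u$. It applies to the local, ultra-weak and central DG schemes considered there.

\subsection{DG schemes for symmetric hyperbolic systems on unstructured meshes}

Consider $\partial_tu+\sum_{i=1}^dA_i\partial_{x_i}u=0$ on a periodic box, with constant symmetric matrices $A_i$. The equation conserves every Sobolev norm $\nm\cdot_\nu$. Let $V_h$ consist of the piecewise polynomials of degree at most $k$ on a shape-regular simplicial mesh of size $h$. On each face $F$, fix a unit normal $\mathbf n$ pointing from the side $-$ to the side $+$. Put $A_F=\sum_i\mathbf n_iA_i$, $[v]=v^+-v^-$ and $\{v\}=\hf(v^++v^-)$. The upwind DG operator is defined by $\ip{L_hw,v}=b(w,v)$, where
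\[
b(w,v)=\sum_i\ip{w,A_i\partial_{x_i}v}+\sum_F\int_F\Big(A_F\{w\}-\hf|A_F|[w]\Big)\cdot[v]
\]
and derivatives are taken cell by cell. We choose $u_h^0=\Pi_0u(0)$.

\begin{COR}\label{cor-dg}
Let $0\le\nu\le\min(k,p)+1$ and $l=\max(k,p)+1$. Then for $n\le N$,
\begin{align}
\nm{u(t^n)-u_h^n}&\le C\big(h^{k+\hf}\nm{u(0)}_{k+1}+\tau^p\nm{u(0)}_{p+1}\big),\label{eq-dg1}\\
\nm{u(t^n)-u_h^n}&\le C\big(h^{\nu\frac{2k+1}{2k+2}}+\tau^{\nu\frac p{p+1}}\big)\nm{u(0)}_\nu,\label{eq-dg2}\\
\nm{u(t^n)-u_h^n}_{-l}&\le C\big(h^{2k+1}+\tau^p\big)\nm{u(0)}_l.\label{eq-dg3}
\end{align}
\end{COR}

\begin{proof}
The semidiscrete estimates we need are classical \cite{JP,CLSS}, and we recall their short proofs. Put $|v|_{\rm j}^2=\sum_F\int_F|A_F|[v]\cdot[v]$. Integration by parts shows that $b(v,v)=-\hf|v|_{\rm j}^2$, and that $L_h^*$ is the upwind operator for the matrices $-A_i$. Let $\rho=u-\Pi_0u$ and $\xi=\Pi_0u-u_h$. For $v\in V_h$ the volume term of $b(\rho,v)$ vanishes, and the trace estimate for $\Pi_0$ gives
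\[
|b(\rho,v)|\le Ch^{k+\hf}\nm{u(0)}_{k+1}|v|_{\rm j},\qquad|\rho|_{\rm j}\le Ch^{k+\hf}\nm{u(0)}_{k+1}.
\]
Take $v=\xi$ in the error equation $\ip{\partial_t\xi,v}=b(\xi,v)+b(\rho,v)$. Young's inequality and $|u_h|_{\rm j}\le|\xi|_{\rm j}+|\rho|_{\rm j}$ yield
\begin{equation}\label{eq-sd}
\sup_{t\le2T}\nm{u-u_h}^2+\int_0^{2T}|u_h|_{\rm j}^2\,dt\le Ch^{2k+1}\nm{u(0)}_{k+1}^2.
\end{equation}
Theorem \ref{thm-main} now gives \eqref{eq-dg1}. Interpolating with the trivial bounds for $L^2$ data, we find $\Esd\le Ch^{\nu(2k+1)/(2k+2)}\nm{u(0)}_\nu$ and $\nm{\Delta_\eta^ru(t)}\le C\eta^\nu\nm{u(0)}_\nu$. Then Theorem \ref{thm-main} gives \eqref{eq-dg2}.

Let $\chi\in H^l$. Estimate \eqref{eq-sd} also holds for the dual problem with datum $\chi$. By Duhamel's formula, for $t\le2T$,
\[
|\ip{u(t)-u_h(t),\chi}|=\Big|\ip{\rho(t),\chi-\Pi_0\chi}+\int_0^tb\big(\rho(t'),z_h(t-t')\big)\,dt'\Big|\le Ch^{2k+1}\nm{u(0)}_l\nm\chi_l.
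\]
Normalize $\nm{u(0)}_l=\nm\chi_l=1$. Proposition \ref{prop-mod} gives $\omega_n(\ip{u_h,\chi})\le C(h^{2k+1}+\tau^p)$ and $\omega_n(u_h)+\omega_n(z_h)\le C(h^{k+\hf}+\tau^p)$. Thus \eqref{eq-dg3} follows from Theorem \ref{thm-fun}.
\end{proof}

Let $h_{\min}$ be the smallest cell diameter, so that $\nm{L_h}\le C/h_{\min}$. By Remark \ref{rem-step}, the corollary holds under the standard condition $\tau\le ch_{\min}$ for every method with $|R(\ii y)|\le1$ near $y=0$, whatever its order.

\section{Error estimates: general seminorms}\label{sec-gen}

\subsection{Main results}

Let $|\cdot|_*$ be a seminorm, possibly depending on $h$, on a real linear space $X\supset V_h$. Let $B$ be a constant with $|v|_*\le B\nm v$ on $V_h$. Examples are the maximum norm, a norm on a subdomain where $u$ is smooth, and a norm of the cell averages, of the values at superconvergence points, or of a post-processed function. We assume no stability in $|\cdot|_*$. With $m$ as in Section \ref{sec-not}, put
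\[
\beta=\hf-\frac{p+1}{2m}.
\]
Thus $\beta=0$ for odd $p$ and $\beta>0$ for even $p$. The classical fourth order method has $m=6$ and $\beta=\frac1{12}$. This exponent is known from the stability theory of difference schemes in the maximum norm \cite{Tho,BTW} and of A-stable methods in Banach spaces \cite{BT}.

\begin{THM}[Error in a general seminorm]\label{thm-gen}
Let Assumptions \ref{as-order} and \ref{as-cfl} hold. Let $1\le n\le N$, $n^{-p/m}\le\kappa\le1$ and $J=[(1-\kappa)t^n,(1+\kappa)t^n]$. If $u:J\to X$ is of class $C^{p+1}$ with respect to $|\cdot|_*$, then
\begin{equation}\label{eq-gen}
|u(t^n)-u_h^n|_*\le C\Big(n^\beta\sup_J|u-u_h|_*+t^n\tau^p\sup_J|\partial_t^{p+1}u|_*+\mathcal R\Big),
\end{equation}
where
\[
\mathcal R=n\,e^{-cn\kappa^{m/p}}\Big(B\nm{u_h^0}+\sum_{j=0}^p(t^n)^j\sup_J|\partial_t^ju|_*\Big).
\]
The first term on the right of \eqref{eq-gen} may be replaced by $|u(t^n)-u_h(t^n)|_*+t^n\sup_J|\partial_t(u-u_h)|_*$.
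\end{THM}

Taking $n=N$ and a fixed small $\kappa$ gives the following form.

\begin{COR}\label{cor-gen}
Let Assumptions \ref{as-order} and \ref{as-cfl} hold, with $T$ fixed and $B\nm{u_h^0}$ bounded by a fixed power of $1/\tau$. On a fixed neighborhood of $T$, suppose that $|u-u_h|_*\le\veps_h$, and that $u$ is $C^{p+1}$ with $|\partial_t^ju|_*$ uniformly bounded for $j\le p+1$. Then
\[
|u(T)-u_h^N|_*=O(\tau^{-\beta}\veps_h+\tau^p).
\]
The factor $\tau^{-\beta}$ is absent if $p$ is odd, or if also $|\partial_t(u-u_h)|_*\le\veps_h$ on that neighborhood.
\end{COR}

For even $p$ the factor $n^\beta$ cannot be improved for any method.

\begin{PROP}[Sharpness]\label{prop-sharp}
Let $p$ be even, and let $R$ and $\Sigma$ be as in Assumptions \ref{as-order} and \ref{as-cfl}. Consider $\partial_tu=\partial_xu$ on the periodic interval $[0,2\pi]$, with $u=0$ and $T=1$. For every large $N$ there are a Fourier Galerkin scheme satisfying Assumption \ref{as-cfl} and a datum $u_h^0\ne0$ such that
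\[
\nm{u(T)-u_h^N}_{L^\infty}\ge cN^\beta\sup_{t\ge0}\nm{u(t)-u_h(t)}_{L^\infty}.
\]
Here $B=O(N^{1/2})$, so for fixed $\kappa$ the term $\mathcal R$ is negligible in comparison.
\end{PROP}

\subsection{Proof of Theorem \ref{thm-gen}}

We write $u_h^n$ as an average of $u_h$ over $J$, up to a small remainder. The exact representation used in \cite{HK,BT} is not available, because a nonconstant polynomial is unbounded on the imaginary axis. We use only the part of the axis near the origin. For $0\le j\le r$ and real $\sigma\ne0$, define
\[
G_j(\sigma)=\frac1{2\pi\ii}\int_{-\ii y_0}^{\ii y_0}\zeta^{-j}e^{n\psi(\zeta)-\zeta\sigma}\,d\zeta.
\]
The path follows the imaginary axis, except that it avoids $0$ along a half-circle of radius $\varrho=y_0n^{-1/r}$. The half-circle lies on the right if $\sigma>0$ and on the left if $\sigma<0$. By symmetry, $G_j$ is real.

Let $\Gamma$ be the boundary of the $\veps$-neighborhood of $\Sigma$. It contains the segment $\Gamma_0=[\veps-\ii y_0,\veps+\ii y_0]$. Every other point of $\Gamma$ is within $\veps$ of the compact set $\Sigma\cap\{|z|\ge y_0\}$, on which $|R|<1$. We can therefore fix $0<\veps\le\min(y_0,ay_0^m/2)$ such that $|R|\le e^{-c}$ on $\Gamma\setminus\Gamma_0$. We take $N_0$ so large that $\mu\tau\le\veps/8$. By \eqref{eq-psi},
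\begin{equation}\label{eq-hor}
|e^{n\psi(\zeta)-\zeta\sigma}|\le e^{n(5\veps/4-ay_0^m)}\le e^{-cn}\qquad\text{for }\zeta=x\pm\ii y_0,\ |x|\le\veps,\ |\sigma|\le n.
\end{equation}

\begin{LEM}[Kernel bounds]\label{lem-ker}
We have
\begin{equation}\label{eq-tail}
|G_j(\sigma)|\le Cn^je^{-cn\kappa^{m/p}}\qquad\text{for }\kappa n\le|\sigma|\le n,\ 0\le j\le r,
\end{equation}
and
\begin{equation}\label{eq-L1}
\int_{-n}^n|G_0|\,d\sigma\le Cn^\beta,\qquad\int_{-n}^n\big(|G_1|+|G_r|\big)\,d\sigma\le Cn.
\end{equation}
\end{LEM}

\begin{proof}
By \eqref{eq-psi}, Young's inequality and $m/(m-p)\le p+1$, we have on $Q$
\[
\Re\psi(x+\ii y)\le-ay^m+C|x|\big(|x|^p+|y|^p\big)\le C_1|x|^{m/(m-p)}.
\]
Let $\kappa n\le|\sigma|\le n$ and $x=c_1\kappa^{(m-p)/p}\operatorname{sgn}\sigma$, where $0<c_1\le\veps$ satisfies $C_1c_1^{m/(m-p)}\le c_1/2$. Move the path to the line $\Re\zeta=x$. No pole is crossed, and the two horizontal pieces are controlled by \eqref{eq-hor}. On the vertical piece, $\Re(n\psi(\zeta)-\zeta\sigma)\le-\hf c_1n\kappa^{m/p}$ and $|\zeta|\ge|x|\ge c_1/n$. This proves \eqref{eq-tail}.

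For \eqref{eq-L1} we use, as in \cite{BT}, Carlson's inequality $\nm G_{L^1}^2\le C\nm G_{L^2}\nm{\sigma G}_{L^2}$, with all norms taken on $(-n,n)$. For a continuous function $H$, integration along the path defining $G_j$ satisfies
\begin{equation}\label{eq-pl}
\Big\|\int H(\zeta)e^{-\zeta\sigma}d\zeta\Big\|_{L^2}^2\le C\int_{\varrho\le|y|\le y_0}|H(\ii y)|^2dy+C\varrho\max_{|\zeta|=\varrho}|H|^2.
\end{equation}
Indeed, Plancherel's theorem applies to the straight parts, and on the half-circle $\int|e^{-\zeta\sigma}||d\zeta|\le\pi\min(\varrho,1/|\sigma|)$.

Let $H=\zeta^{-j}e^{n\psi}$. Integration by parts gives
\[
2\pi\ii\,\sigma G_j(\sigma)=\int H'(\zeta)e^{-\zeta\sigma}d\zeta+O(e^{-cn}).
\]
On the path we have $n|\zeta|^r\ge y_0^r$, and so $|H'|\le Cn|\zeta|^{p-j}|e^{n\psi}|$. Also $|e^{n\psi}|\le C$ on $|\zeta|=\varrho$. Put $\mathcal I(b)=\int_\varrho^\infty y^be^{-2any^m}dy$. Since $n\varrho^m\le1$, we have $\mathcal I(b)\ge c\varrho^{b+1}$, which absorbs the contributions of the half-circle and of the endpoints. Thus \eqref{eq-pl} gives
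\[
\nm{G_j}_{L^2}^2\le C\,\mathcal I(-2j),\qquad\nm{\sigma G_j}_{L^2}^2\le Cn^2\,\mathcal I(2p-2j).
\]
Finally, $\mathcal I(b)\le Cn^{-(b+1)/m}$ for $b\ge0$, and $\mathcal I(b)\le Cn^{-(b+1)/r}$ for $b\le-2$. Hence
\[
\nm{G_0}_{L^1}^4\le Cn^{2-2r/m}=Cn^{4\beta},\qquad\nm{G_1}_{L^1}^4\le Cn^{2+1/r},\qquad\nm{G_r}_{L^1}^4\le Cn^4.\qedhere
\]
\end{proof}

\begin{LEM}[Representation of the RK solution]\label{lem-rep}
We have
\[
\Big\|u_h^n-\int_{-\kappa n}^{\kappa n}G_0(\sigma)\,u_h(t^n+\sigma\tau)\,d\sigma\Big\|\le Cn\,e^{-cn\kappa^{m/p}}\nm{u_h^0}.
\]
\end{LEM}

\begin{proof}
On $\Gamma$ we have $\nm{(\zeta-Z)^{-1}}\le1/\operatorname{dist}(\zeta,W(Z))\le2/\veps$. Cauchy's formula and the choice of $\veps$ give
\[
R_h^n=\frac1{2\pi\ii}\int_{\Gamma_0}R(\zeta)^n(\zeta-Z)^{-1}d\zeta+O(e^{-cn}).
\]
On $\Gamma_0$ we have $\Re\zeta>\mu\tau$, so $(\zeta-Z)^{-1}=\int_{-n}^\infty e^{-(n+\sigma)\zeta}e^{(n+\sigma)Z}d\sigma$. Therefore
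\[
u_h^n=\int_{-n}^\infty\widetilde G(\sigma)\,u_h(t^n+\sigma\tau)\,d\sigma+O\big(e^{-cn}\nm{u_h^0}\big),\qquad\widetilde G(\sigma)=\frac1{2\pi\ii}\int_{\Gamma_0}e^{n\psi(\zeta)-\zeta\sigma}d\zeta.
\]
For $\sigma\ge n$ we have $|\widetilde G(\sigma)|\le Ce^{-3\veps\sigma/4}$ by \eqref{eq-psi}, and $\nm{u_h(t^n+\sigma\tau)}\le e^{\veps\sigma/4}\nm{u_h^0}$. So this range contributes $O(e^{-cn}\nm{u_h^0})$. For $|\sigma|\le n$ we have $|\widetilde G-G_0|\le Ce^{-cn}$ by \eqref{eq-hor}, and $\nm{u_h(t^n+\sigma\tau)}\le C\nm{u_h^0}$. The range $\kappa n\le|\sigma|\le n$ is then removed by \eqref{eq-tail}.
\end{proof}

We can now prove the theorem. On each half-line, $G_j'=-G_{j-1}$. The jump $G_j(0+)-G_j(0-)$ is the residue of $\zeta^{-j}e^{n\psi(\zeta)}$ at $0$. Since $e^{n\psi(\zeta)}=1+O(\zeta^r)$, the jump is $1$ for $j=1$ and $0$ for $2\le j\le r$. Repeated integration by parts therefore gives, for $1\le j\le r$ and $f\in C^j$,
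\begin{equation}\label{eq-parts}
\int_{-\kappa n}^{\kappa n}G_0f\,d\sigma=f(0)+\int_{-\kappa n}^{\kappa n}G_jf^{(j)}\,d\sigma-\sum_{i=1}^j\Big[G_if^{(i-1)}\Big]_{-\kappa n}^{\kappa n}.
\end{equation}
By the Hahn--Banach theorem, there is a linear functional $\Lambda$ on $X$ with $|\Lambda v|\le|v|_*$ and $\Lambda(u(t^n)-u_h^n)=|u(t^n)-u_h^n|_*$. Put $f(\sigma)=\Lambda u(t^n+\sigma\tau)$ and $f_1(\sigma)=\Lambda(u-u_h)(t^n+\sigma\tau)$. Lemma \ref{lem-rep} gives
\[
|u(t^n)-u_h^n|_*\le\Big|\int_{-\kappa n}^{\kappa n}G_0f_1\,d\sigma\Big|+\Big|f(0)-\int_{-\kappa n}^{\kappa n}G_0f\,d\sigma\Big|+C\mathcal R.
\]
By \eqref{eq-L1}, the first term is at most $Cn^\beta\sup_J|u-u_h|_*$. For the second term use \eqref{eq-parts} with $j=r$. The resulting integral is at most $Cn\tau^r\sup_J|\partial_t^ru|_*$ by \eqref{eq-L1}, and the boundary terms are at most $C\mathcal R$ by \eqref{eq-tail}. This proves \eqref{eq-gen}.

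For the last assertion, estimate the first term by \eqref{eq-parts} with $j=1$ instead, and use the bound for $G_1$ in \eqref{eq-L1}. The boundary terms are again at most $C\mathcal R$, because $|f_1|\le\sup_J|u|_*+CB\nm{u_h^0}$.

\subsection{Proof of Proposition \ref{prop-sharp}}

We adapt the classical construction for difference schemes \cite{Tho,BTW}. Let $\tau=1/N$, let $V_h$ be the trigonometric polynomials of degree at most $y_0N$, and let $L_h=\partial_x$. Then $W(Z)\subset[-\ii y_0,\ii y_0]\subset\Sigma$ and $B=O(N^{1/2})$. Write $R(\ii y)=|R(\ii y)|e^{\ii\vartheta(y)}$ with $\vartheta(y)=y+\Im\psi(\ii y)$. Since $p$ is even, $|\vartheta''(y)|$ is comparable to $y^{p-1}$ for small $y>0$. With $\ell=\lceil N^{1-1/m}\rceil$, take
\[
u_h^0(x)=\Re\sum_{j=\ell}^{2\ell}e^{\ii(jx-N\vartheta(j/N))}.
\]
This function lies in $V_h$ for large $N$. Since $N(j/N)^m\le C$ for these $j$, we have
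\[
u_h^N(0)=\sum_{j=\ell}^{2\ell}|R(\ii j/N)|^N\ge c\ell.
\]
For every $x$, the second derivative of the phase with respect to $j$ is comparable in modulus to $\gamma=N^{-1-(p-1)/m}$ on $[\ell,2\ell]$. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} bounds such an exponential sum by $C(\ell\gamma^{1/2}+\gamma^{-1/2})$. As $\ell\gamma\le2$, we get $\nm{u_h^0}_{L^\infty}\le C\gamma^{-1/2}$. The semidiscrete solution is a translate of $u_h^0$ and has the same maximum norm. The ratio of the two errors is therefore at least $c\ell\gamma^{1/2}\ge cN^\beta$.

\section{Conclusions}\label{sec-con}

For a stable explicit RK discretization of a linear autonomous scheme, every $L^2$ error estimate of the semidiscrete scheme carries over to the fully discrete scheme, with an added term that depends only on the regularity of the exact solution in time. No projection is needed, and the order $k+\hf$ is retained. Under a strict CFL condition the time stepping error is determined up to constants for each solution. Estimates in general seminorms then carry over with the sharp factor $n^\beta$, which equals one exactly for methods of odd order. Our arguments use uniform time steps and the invariance of \eqref{eq-semi} under shifts in time. They do not cover time-dependent coefficients, source terms or boundary data. Order reduction can occur in such problems \cite{SVH}, so an extension would need further hypotheses.

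\end{document}
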